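\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\bu}{\mathbf u}
\newcommand{\bj}{\mathbf j}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rey}{\mathrm{Re}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Asymptotics of the pressure drop in three dimensional magnetohydrodynamic duct flow at large Hartmann number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pressure drop of a liquid metal flowing through an insulating duct of variable cross section in a strong, nonuniform magnetic field. When the characteristic surfaces of the field run along the duct, we prove that the velocity converges to Kulikovskii's core flow and that the pressure drop is asymptotic to an explicit multiple of the Hartmann number $M$. When they block the duct, we prove the $M^{3/2}$ law predicted by Walker, Ludford and Hunt, and identify the constant for inertialess flow.
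\end{abstract}

\section{Introduction}
The resistance of a duct is the pressure drop that drives a unit flux of fluid through it. For a liquid metal in a magnetic field it can exceed the hydrodynamic value by orders of magnitude, and its prediction is a basic problem in the design of fusion blankets and electromagnetic pumps \cite{MB}. We study it for the steady inductionless equations
\begin{equation}\label{eq:mhd}
\begin{gathered}
\Rey\,(u\cdot\nabla)u-\Delta u+\nabla p=M^2J\times B,\qquad J=u\times B-\nabla\phi,\\
\nabla\cdot u=\nabla\cdot J=0\quad\text{in }\Omega,\qquad u=0,\quad J\cdot n=0\quad\text{on }\partial\Omega .
\end{gathered}
\end{equation}
Here $u$ is the velocity, $J$ the electric current, $\phi$ the electric potential and $B$ the applied field. The Reynolds number is $\Rey\ge0$. The Hartmann number $M$ measures the strength of the field, and reaches $10^4$ in blankets. We are interested in the limit $M\to\infty$.

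The classical theory concerns straight ducts in a uniform field. Hartmann \cite{Ha} found the layers of thickness $M^{-1}$ on the walls crossed by the field. Shercliff \cite{Sh53,Sh62} found the layers of thickness $M^{-1/2}$ on the walls parallel to it, and computed the resistance, which is of order $M$. In this setting \eqref{eq:mhd} reduces to two scalar convection--diffusion equations in the cross section, which are well understood \cite{EdJ,CLW}. Variational bounds on the flow rate in straight ducts are given in \cite{Sm}.

There is no such reduction when the cross section or the field varies along the duct. Kulikovskii \cite{K68,K73} derived by formal asymptotics that the fluid outside the layers moves on the \emph{characteristic surfaces}. These are the level sets of
\begin{equation}\label{eq:h}
h=\int\frac{dl}{|B|},
\end{equation}
where the integral is taken along a field line from wall to wall. See also \cite{HL,HW}. The surfaces may fail to run along the duct, as they do in a rectangular duct that widens in the direction of the field. Walker, Ludford and Hunt \cite{WLH,WL} treated that case by matched expansions. They found that the flux is carried by jets of speed $M^{1/2}$ along the side walls, which raises the resistance to order $M^{3/2}$. Alboussi\`ere \cite{Al} describes both situations with a depth averaged model.

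These predictions are more than fifty years old, and we know of no proof of either. The mathematical work on the layers, such as \cite{DDG,GVP}, and the dissipation bounds of \cite{APMD}, concern flat walls and a uniform applied field.

In this paper we prove both predictions. The resistance divided by $M$ converges to that of a parallel network, with one resistor for each characteristic surface that runs along the duct. This holds for every steady solution when $\Rey=o(M)$. For ducts with side walls and negligible inertia, the resistance divided by $M^{3/2}$ converges as well. The limit is the value of a variational problem for the two side layers, and it is positive exactly when a regular characteristic surface joins the side walls. For gentle planar expansions we compute it in closed form, to leading order in the slope. The proofs work directly with the dissipation, so they need no description of the corners and tangency points where the formal expansions break down.

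Section \ref{sec:form} describes the ducts and the variational principle. Section \ref{sec:res} contains the results, which are proved in section \ref{sec:proof} and in the appendices. Section \ref{sec:sum} is a summary.

\section{Formulation}\label{sec:form}
The duct $\Omega$ is a bounded Lipschitz domain in $\mathbb R^3$ (a closed loop) or in $\mathbb R^3$ modulo a translation (a periodic duct). The field $B$ is smooth on $\overline\Omega$ and divergence free. We assume that $B\cdot\nabla s>0$ on $\overline\Omega$ for some smooth function $s$, so that no field line is trapped. The letters $c,C$ denote positive constants independent of $M\ge1$ and $\Rey$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\subsection{Geometry of the duct}\label{sec:geom}
Let $\T=\mathbb R/\mathbb Z$ and $\omega=\T\times(0,1)$. We label the field lines by $(x,y)\in\omega$, with $x$ along the duct. Precisely, we assume that there is a smooth injective map $X:\omega\times[0,1]\to\overline\Omega$, with Jacobian $g>0$, which takes $\omega\times(0,1)$ onto $\Omega$ and satisfies
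\[
\partial_zX=h(x,y)\,B(X),\qquad h>0 .
\]
Thus $h$ is the function \eqref{eq:h}. It is bounded because $B\cdot\nabla s\ge c$. We write $k=1/h$. Since $B$ is divergence free, $g$ does not depend on $z$. We regard $x,y,z$ as functions on $\Omega$ and assume that $\nabla x$ is bounded. The symbol $\nabla$ is the Euclidean gradient, and $\nabla'=(\partial_x,\partial_y)$. On the \emph{Hartmann walls} $\Gamma=X(\omega\times\{0,1\})$ we have
\begin{equation}\label{eq:dS}
|B\cdot n|=k/|\nabla z|,\qquad dS=g\,|\nabla z|\,dx\,dy .
\end{equation}

We consider two classes of ducts.
\begin{itemize}
\item The duct is \emph{round} if $h\to0$ uniformly as $y\to0$ and $y\to1$. An example is a circular pipe of varying radius in a transverse field.
\item The duct \emph{has side walls} if $X$ extends to a diffeomorphism of $\overline\omega\times[0,1]$ onto $\overline\Omega$. The walls $y=0$ and $y=1$ are then tangent to $B$. Examples are rectangular expansions, and rectangular ducts in a planar field of varying strength.
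\end{itemize}

A \emph{contour} is a connected component of a level set of $h$, taken in $\omega$ for a round duct and in $\overline\omega$ otherwise. The field lines over a contour form a characteristic surface. A contour is \emph{regular} if $\nabla'h\ne0$ on it and $h_x\ne0$ where it meets $\partial\omega$. It is then a closed curve in $\omega$ or an arc with both ends on $\partial\omega$. It lies in a \emph{band} of regular contours of the same type, parametrized by the level $t=h$. Hence the regular contours form a one dimensional manifold, which we equip with the measure $dt$. By Sard's theorem, all the contours at almost every level are regular.

Let $\cA$ be the set of regular arcs, and $\cW$ the set of regular closed contours that wind around $\omega$. We call the duct \emph{open} if $\cW\ne\emptyset$, and \emph{blocked} if some arc in $\cA$ joins $y=0$ to $y=1$. The two cases exclude each other. Round ducts are open, because a low level set separates $\{y=1/2\}$ from $\partial\omega$.

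We describe a vector field $u$ by its flux components $v=(v^x,v^y,v^z)=g\,(u\cdot\nabla x,u\cdot\nabla y,u\cdot\nabla z)$. Then
\begin{equation}\label{eq:coord}
g\,\nabla\cdot u=\partial_xv^x+\partial_yv^y+\partial_zv^z,\qquad u\times B=k\,(v^y\nabla x-v^x\nabla y).
\end{equation}

\subsection{Variational principle}
Let $\V$ be the space of divergence free fields in $H^1_0(\Omega)$. For $u\in\V$ let $J(u)=u\times B-\nabla\phi$, where $\phi\in H^1(\Omega)$ minimizes $\|u\times B-\nabla\phi\|$. This is the weak form of the equations for $J$ in \eqref{eq:mhd}. The dissipation and the flux of $u$ are
\[
\cD(u)=\int_\Omega|\nabla u|^2+M^2|J(u)|^2=\int_\Omega|\curl u|^2+M^2|J(u)|^2,\qquad Q(u)=\int_\Omega u\cdot\nabla x .
\]
We write $\cD(u,w)$ for the associated bilinear form. The pressure falls by an unknown amount $P$ over one period. Accordingly, a \emph{solution} of \eqref{eq:mhd} is a pair $(u,P)\in\V\times\mathbb R$ such that $Q(u)=1$ and
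\begin{equation}\label{eq:weak}
\Rey\int_\Omega(u\cdot\nabla)u\cdot w+\cD(u,w)=P\,Q(w)\qquad\text{for all }w\in\V .
\end{equation}
The choice $w=u$ gives
\begin{equation}\label{eq:var}
P=\cD(u)\ge R(M):=\min\{\cD(w):\ w\in\V,\ Q(w)=1\}.
\end{equation}
For $\Rey=0$ the solution is the unique minimizer, and $P=R(M)$.

\section{Results}\label{sec:res}
Theorem \ref{thm:1} gives the pressure drop at order $M$, and Theorem \ref{thm:2} at order $M^{3/2}$.

\subsection{Flow carried by the core}
Let $\gamma$ be a regular closed contour at level $t$. Its characteristic surface meets $\Gamma$ in two closed curves $\gamma_0,\gamma_1$. We assign to it the resistance $r(\gamma)$, and connect the winding contours in parallel:
\begin{equation}\label{eq:R0}
r(\gamma)=\frac1{t^2}\int_{\gamma_0\cup\gamma_1}\frac{|\nabla_\Gamma h|}{|B\cdot n|}\,dl,\qquad
\frac1{R_0}=\int_{\cW}\frac{dt}{r(\gamma)} .
\end{equation}
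Here $\nabla_\Gamma$ is the tangential gradient. We orient $\gamma$ by $(h_y,-h_x)$ and let $\nu(\gamma)=\oint_\gamma dx$. This equals $\pm1$ on $\cW$ and zero on the other closed contours.

\begin{theorem}\label{thm:1}
Suppose that the critical points of $h$ form a set of measure zero.
\begin{enumerate}
\item[(i)] If the duct is open, then $0<R_0<\infty$. Let $M\to\infty$ with $\Rey/M\to0$. Then solutions exist for large $M$, and all of them satisfy
\[
P=R_0M\,[1+o(1)],\qquad \|u-u_0\|\to0 .
\]
The limit is $u_0=R_0\,\nu(\gamma)\,r(\gamma)^{-1}\,\nabla h\times\nabla z$ on the characteristic surfaces of the contours $\gamma\in\cW$, and $u_0=0$ elsewhere.
\item[(ii)] If the duct is not open, then $P/M\to\infty$, uniformly in $\Rey$.
\end{enumerate}
\end{theorem}

The field $u_0$ is Kulikovskii's core flow. The flux is shared among the winding surfaces in proportion to their conductances $1/r$, and the rest of the fluid is stagnant. The hypothesis holds for every nonconstant real analytic $h$.

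As a check, take a straight circular pipe of unit radius and length in a unit transverse field. With $h=2\cos\vartheta$, $|\vartheta|<\pi/2$, we find $r=|\sin\vartheta|/\cos^3\vartheta$ and $R_0=3/8$, which is Shercliff's value \cite{Sh62}.

\subsection{Flow carried by the side layers}\label{sec:side}
Now let the duct have side walls. Near the wall $y=i$, for $i=0,1$, we use the variable
\[
Y=|y-i|/\ep,\qquad \ep=M^{-1/2},
\]
and we let $\Sigma=\T\times[0,\infty)\times[0,1]$. A bar denotes the average over $z$. A \emph{smooth profile} is a pair $(\psi,\chi)$ of smooth functions of $(x,Y,z)\in\Sigma$, vanishing for large $Y$, such that
\begin{equation}\label{eq:prof}
\chi=0\ \text{ at }z=0,1,\qquad\quad \psi_Y=\chi_Y=0\ \text{ and }\ \chi_z=(\psi-\bar\psi)_x\ \text{ at }Y=0 .
\end{equation}
Its velocity $\bu$ and current $\bj$ are the vectors tangent to the wall $y=i$ defined by
\begin{equation}\label{eq:uj}
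\bu=\frac{\psi_Y\,\partial_xX-\chi_Y\,\partial_zX}{g},\qquad
\bj\cdot\partial_xX=k_x\psi+k\chi_z,\qquad \bj\cdot\partial_zX=k\psi_z ,
\end{equation}
and its energy is
\begin{equation}\label{eq:E}
\cE_i(\psi,\chi)=\int_\Sigma\big(|\nabla y|^2|\bu_Y|^2+|\bj|^2\big)g\,dx\,dY dz
+\sum_{z=0,1}\int_\T\int_0^\infty kg\,|\bu|^2\,dY dx .
\end{equation}
In expressions involving a profile, all the geometric coefficients are evaluated at $y=i$.

A \emph{smooth configuration} consists of two smooth profiles $(\psi^i,\chi^i)$ and two functions $\Psi,\theta\in C^\infty(\overline\omega)$ that satisfy
\begin{equation}\label{eq:conf}
\nabla'\theta=\Psi\,\nabla'k,\qquad\quad \bar\psi^i(x,0)+\Psi(x,i)=i,\quad i=0,1 .
\end{equation}
The function $\Psi$ is the stream function of the core, and the first condition forces it to be constant on regular contours. The second says that the layers carry the flux that the core does not. We define
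\begin{equation}\label{eq:R1}
R_1=\inf\big[\cE_0(\psi^0,\chi^0)+\cE_1(\psi^1,\chi^1)\big],
\end{equation}
with the infimum over all smooth configurations.

\begin{theorem}\label{thm:2}
Let the duct have side walls.
\begin{enumerate}
\item[(i)] The constant $R_1$ is finite, and $R_1>0$ if and only if the duct is blocked.
\item[(ii)] If $1+\Rey\le cM$, then solutions exist. As $M\to\infty$, all of them satisfy
\[
[R_1-o(1)]\,M^{3/2}\le P\le C\,(1+\Rey)^{1/2}M^{3/2}.
\]
\item[(iii)] If $M\to\infty$ and $\Rey\to0$, in particular if $\Rey=0$, then $P/M^{3/2}\to R_1$.
\end{enumerate}
\end{theorem}

Thus the pressure drop in a blocked duct is of exact order $M^{3/2}$ at every fixed Reynolds number. The theorem makes no assumption on the critical points of $h$, so the duct may have straight sections in a uniform field.

\subsection{Generic ducts and planar expansions}
A duct with side walls can be neither open nor blocked, but this is exceptional. Call $h$ \emph{generic} if its critical points are interior and nondegenerate, the critical points of $h|_{\partial\omega}$ are nondegenerate, and $h$ takes distinct values at all these points. By Morse theory, the generic functions are open and dense in $C^\infty(\overline\omega)$.

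\begin{proposition}\label{prop:gen}
A duct with side walls and generic $h$ is open or blocked. Hence its resistance $R(M)$ is asymptotic to a positive multiple of $M$ or of $M^{3/2}$.
\end{proposition}

The standard blocked duct is the planar expansion
\[
\Omega=\{0<X_2<b,\ |X_3|<h(X_1)/2\},\qquad B=e_3,
\]
with $h$ smooth, positive, nonconstant and of period $L$.

\begin{corollary}\label{cor:1}
For the planar expansion, let $m=\max|h'|$. Then
\[
\Big(1-\frac m2\Big)\cK\le R_1\le\Big(1+\frac{m^2}4\Big)\sqrt{1+m}\;\cK,\qquad
\cK=\frac{\sqrt2}{3}\int_0^L\big|(h^{-3/2})'\big|\,dX_1 .
\]
\end{corollary}

For one expansion and one contraction per period, $\cK=\frac{2\sqrt2}3\,(h_{\min}^{-3/2}-h_{\max}^{-3/2})$. So the coefficient of $M^{3/2}$ cannot be made small by widening the duct or by making the expansion more gradual. The corollary and the proposition are proved in appendices \ref{ap:cor} and \ref{ap:gen}.

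\section{Method of proof}\label{sec:proof}
We bound the minimum in \eqref{eq:var} from both sides. In section \ref{sec:hart} we show that, in both bounds, the Hartmann layers may be replaced by the wall friction $M\int_\Gamma|B\cdot n||u|^2$. Section \ref{sec:inertia} deals with inertia. We then prove Theorem \ref{thm:1} in section \ref{sec:core} and Theorem \ref{thm:2} in section \ref{sec:layer}.

\subsection{Elimination of the Hartmann layers}\label{sec:hart}
The lower bound comes from a weighted energy identity, of the kind that is standard for scalar convection--diffusion equations.

\begin{lemma}\label{lem:low}
Every $u\in\V$ satisfies
\begin{equation}\label{eq:coer}
M\|u\|^2\le C\,\cD(u).
\end{equation}
Let $0<\tau<1/2$ and $\Omega_\tau=\{\tau<z<1-\tau\}$. Let $\xi\in C_c^\infty(\omega)$ with $0\le\xi\le1$, or let $\xi=1$ if the duct has side walls. Then, with $J=J(u)$ and with $C$ independent of $\tau$ and $\xi$,
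\begin{equation}\label{eq:low}
(1+C_{\tau,\xi}M^{-1/2})\,\cD(u)\ge\int_{\Omega_\tau}\big(|\curl u|^2+M^2|J|^2\big)+(1-C\tau)\frac M\tau\int_{\Omega\setminus\Omega_\tau}\xi k|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\curl J=(B\cdot\nabla)u-(u\cdot\nabla)B$. Multiply by $\zeta u\in H^1_0(\Omega)$, where $\zeta\in W^{1,\infty}(\Omega)$, and integrate by parts:
\begin{equation}\label{eq:id}
\int_\Omega(B\cdot\nabla\zeta)|u|^2=-2\int_\Omega\zeta\,u\cdot(u\cdot\nabla)B-2\int_\Omega J\cdot(\zeta\curl u+\nabla\zeta\times u).
\end{equation}
For $\zeta=e^{\Lambda s}$ with $\Lambda$ large, the left side absorbs the first term on the right. Poincar\'e's inequality then gives $\|u\|^2\le C\|J\|\|\nabla u\|$, which implies \eqref{eq:coer}.

Next take $\zeta=\xi\,(1-z/\tau)_+$, so that $B\cdot\nabla\zeta=-\xi k/\tau$ on $\{z<\tau\}$, and multiply \eqref{eq:id} by $M$. Since $k\ge c$, the first term on the right is at most $C\tau$ times the left side in absolute value. For the other terms we use $2M|J||\curl u|\le|\curl u|^2+M^2|J|^2$, and $M\|J\|\|u\|\le CM^{-1/2}\cD(u)$, which follows from \eqref{eq:coer}. We obtain
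\[
(1-C\tau)\frac M\tau\int_{z<\tau}\xi k|u|^2\le\int_{z<\tau}\big(|\curl u|^2+M^2|J|^2\big)+C_{\tau,\xi}M^{-1/2}\cD(u).
\]
Adding the same inequality for $\{z>1-\tau\}$ gives \eqref{eq:low}.
\end{proof}

Since $|Q(u)|\le C\|u\|$, it follows from \eqref{eq:coer} that $R(M)\ge cM$.

For the upper bound we start from a smooth \emph{outer flow} $u^o$, which may slip on $\Gamma$ and may have side layers of thickness $\delta$. Let $M^{-1/2}\le\delta\le1$ and $K\ge1$. Set $\rho(y)=1/\delta$ if $\min(y,1-y)\le K\delta$, and $\rho(y)=1$ otherwise. We require that $u^o$ is divergence free, that $Q(u^o)=1$, and that its flux components satisfy
\begin{equation}\label{eq:outer}
v^z|_{z=0,1}=0,\qquad v|_{y=0,1}=0,\qquad |\partial_x^a\partial_y^j\partial_z^lv|\le K\rho^{1+j}\quad\text{for }a+j+l\le2 .
\end{equation}
In a round duct we take $\delta=1$ and require that $v$ vanishes for $y$ outside a fixed compact subset of $(0,1)$.

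\begin{lemma}\label{lem:up}
Let $u^o$ be an outer flow, and let $J^o=u^o\times B-\nabla\phi^o$ for some $\phi^o\in W^{1,\infty}(\Omega)$. There is $w\in\V$ with $Q(w)=1$ and $\|w-u^o\|^2\le C/(M\delta)$, such that
\begin{equation}\label{eq:up}
\cD(w)\le\int_\Omega\big(|\nabla u^o|^2+M^2|J^o|^2\big)+M\int_\Gamma|B\cdot n||u^o|^2\,dS+C\Big(\frac{M^{1/2}}\delta+M\|J^o\|_\infty\Big)
\end{equation}
and
\begin{equation}\label{eq:tri}
\Big|\int_\Omega(u\cdot\nabla)w\cdot u\Big|\le\frac{C_0}{M\delta^2}\,\cD(u)\qquad\text{for all }u\in\V .
\end{equation}
The constants depend only on the duct, the field, $K$ and the compact subset above.
\end{lemma}

The proof is an explicit construction, given in appendix \ref{ap:up}.

\subsection{The effect of inertia}\label{sec:inertia}
We use $w$ as a background flow, as in \cite{DC,APMD}.

\begin{lemma}\label{lem:in}
Let $w$ be as in Lemma \ref{lem:up}, and suppose that $\lambda=C_0\Rey/(M\delta^2)<1$. Then solutions exist, and all of them satisfy $R(M)\le P\le(1-\lambda)^{-2}\cD(w)$.
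\end{lemma}

\begin{proof}
By \eqref{eq:weak}, \eqref{eq:var} and \eqref{eq:tri},
\[
P=\cD(u,w)-\Rey\int_\Omega(u\cdot\nabla)w\cdot u\le P^{1/2}\cD(w)^{1/2}+\lambda P .
\]
This gives the bound. For existence, seek $u\in w+\ker Q$. The left side of \eqref{eq:weak}, tested with $u-w$, is at least $(1-\lambda)\cD(u)-\cD(u,w)$, which is positive when $u-w$ is large. The Galerkin method with Brouwer's theorem \cite[Chapter II, \S1]{Te} then yields $u$ for which that left side vanishes on $\ker Q$. It is therefore a multiple of $Q$.
\end{proof}

\subsection{Energy in the core}\label{sec:core}
Here we prove Theorem \ref{thm:1}. We first note that every $u\in L^2(\Omega)$ that is orthogonal to $\nabla H^1(\Omega)$ has a depth averaged stream function
\begin{equation}\label{eq:Psi}
\Psi(x,y)=\int_0^y\bar v^x\,dy',\qquad\text{with}\quad\Psi_x=-\bar v^y,\quad\Psi(x,1)=Q(u).
\end{equation}
Indeed, $v^x$ is integrable because $\nabla x$ is bounded. The two identities follow by testing $u$ with the gradients of $\int_y^1f(x,y')\,dy'$, for $f\in C_c^\infty(\omega)$, and of smooth functions of $x$.

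\subsubsection{The lower bound}
Suppose that $R(M)/M$ converges to a finite limit $\ell$ along a sequence. By \eqref{eq:coer}, a subsequence of the minimizers converges weakly in $L^2$ to a field $u$ that is orthogonal to gradients and has $Q(u)=1$. The currents tend to zero in $L^2$, so $u\times B=\nabla\phi$ for some $\phi$.

By \eqref{eq:coord}, the functions $\phi$, $v^x$ and $v^y$ do not depend on $z$. Hence $(v^x,v^y)=(\Psi_y,-\Psi_x)$ and $\partial_zv^z=0$. Testing $u$ with $\nabla(zf)$, for $f\in C_c^\infty(\omega)$, gives $v^z=0$. Thus
\[
u=\nabla\Psi\times\nabla z,\qquad \nabla'\phi=-k\nabla'\Psi .
\]
The curl of the second equation says that $\nabla'\Psi$ is parallel to $\nabla'h$. So in each band $\Psi$ is a function of $t=h$, and $u=F(\gamma)\,\nabla h\times\nabla z$ with $F=d\Psi/dt$. In a band of arcs $F=0$, because $\Psi$ is constant on each side wall.

The bands cover almost all of $\omega$, by Sard's theorem, the coarea formula and the hypothesis on the critical points. Therefore the coarea formula gives
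\begin{equation}\label{eq:fluxF}
1=\int_\omega\Psi_y\,dx\,dy=\int_\cW\nu F\,dt .
\end{equation}
This is impossible if $\cW=\emptyset$, which proves part (ii).

We now divide \eqref{eq:low} by $M$, drop the first term on the right, and use weak lower semicontinuity. Letting $\tau\to0$ and then $\xi\uparrow1$, and recalling \eqref{eq:dS}, we obtain
\begin{equation}\label{eq:enF}
\ell\ge\int_\Gamma|B\cdot n||u|^2\,dS=\int_\Gamma F^2k^2\frac{|\nabla_\Gamma h|^2}{|B\cdot n|}\,dS\ge\int_\cW rF^2\,dt\ge R_0 .
\end{equation}
The last step is the Cauchy--Schwarz inequality applied to \eqref{eq:fluxF}.

\subsubsection{The upper bound}
Let the duct be open, and take $F\in C_c^\infty(\cW)$ with $\int\nu F\,dt=1$. Extend $F$ by zero to a smooth function on $\omega$. The fields $F\nabla'h$ and $-kF\nabla'h$ are curl free and compactly supported in $\omega$. So they are the gradients of functions $\Psi$ and $\phi^o$ that are constant near $y=0$ and near $y=1$. Then $u^o=F\,\nabla h\times\nabla z$ is an outer flow with $\delta=1$ and $J^o=0$. Lemma \ref{lem:up} and the computation in \eqref{eq:enF} give
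\[
\cD(w)\le M\int_\cW rF^2\,dt+O(M^{1/2}),\qquad \|w-u^o\|\to0 .
\]
The infimum of the integral over all such $F$ is $R_0$. Since $R(M)\ge cM$, we conclude that $R_0>0$ and $R(M)/M\to R_0$. If $\Rey/M\to0$, then $\lambda\to0$ in Lemma \ref{lem:in}. So solutions exist and $P/M\to R_0$.

Finally, $(u+w)/2$ has unit flux for any solution $u$. The parallelogram law and \eqref{eq:coer} give
\[
cM\|u-w\|^2\le\cD(u-w)\le2P+2\cD(w)-4R(M).
\]
Hence $\limsup\|u-u^o\|^2\le C(\int rF^2dt-R_0)$. Choose a sequence of $F$ that tends to $R_0\nu/r$ in $L^2(r\,dt)$ and almost everywhere. By the last inequality the corresponding fields $u^o$ form a Cauchy sequence in $L^2$. Their limit is $u_0$, and therefore $u\to u_0$. This proves Theorem \ref{thm:1}.

\subsection{Side layer analysis}\label{sec:layer}
Let the duct have side walls. We separate the layers from the core, and couple them only through the values $\Psi(x,i)$, over which we minimize. A splitting of this kind is used for high contrast conductors in \cite[Lemma 4.2]{BGW}. Here it holds only in the limit.

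Both bounds use the representation
\begin{equation}\label{eq:pot}
v=(\psi_y,\ \chi_z-\psi_x,\ -\chi_y),\qquad \phi=\theta-k\psi .
\end{equation}
For any functions $\psi,\chi,\theta$ of $(x,y,z)$ this field is divergence free, and \eqref{eq:coord} gives
\begin{equation}\label{eq:J}
u\times B-\nabla\phi=\psi\nabla k-\nabla\theta+k\,(\chi_z\nabla x+\psi_z\nabla z).
\end{equation}
We fix a smooth function $\eta$ on $[0,\infty)$ that equals one near zero and vanishes on $[1/2,\infty)$.

\subsubsection{Test flows for the upper bound}
Smooth configurations exist. For example, take $\Psi=1$, $\theta=k$, $\psi^0=-\eta(Y)$ and $\psi^1=\chi^0=\chi^1=0$. So $R_1$ is finite. Given any smooth configuration, put $Y_i=|y-i|/\ep$ and define $u^o$ by \eqref{eq:pot}, with
\[
\psi=\Psi+\sum_{i=0,1}\big[\psi^i(x,Y_i,z)-(y-i)\Psi_y(x,i)\,\eta(Y_i)\big],\qquad \chi=\sum_{i=0,1}\chi^i(x,Y_i,z).
\]
By \eqref{eq:prof} and \eqref{eq:conf}, this is an outer flow with $\delta=\ep$, when $\ep$ is small.

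Outside the two layers, $u^o$ and $\nabla u^o$ are bounded and \eqref{eq:J} vanishes. In the layer at $y=i$ we have
\[
u^o=(-1)^i\ep^{-1}\bu+O(1),\qquad \nabla u^o=\ep^{-2}\,\bu_Y\otimes\nabla y+O(\ep^{-1}),
\]
and \eqref{eq:J} equals $\bj+\beta\nabla y+O(\ep)$, where $\beta(x,Y,z)$ is smooth and vanishes for large $Y$. We define $\phi^o$ by adding $-(-1)^i\ep\int_Y^\infty\beta\,dY'$ to $\phi$ in each layer. Then $J^o=\bj+O(\ep)$ in the layers, and $J^o=0$ elsewhere. Lemma \ref{lem:up} gives
\begin{equation}\label{eq:limsup}
\cD(w)\le M^{3/2}(\cE_0+\cE_1)+O(M).
\end{equation}
Here $\lambda=C_0\Rey$. So Lemma \ref{lem:in} shows that $\limsup P/M^{3/2}\le R_1$ when $\Rey\to0$.

For general $\Rey$ we use a thicker layer. Take $\psi=1-\eta(y/\delta)$, $\chi=0$ and $\theta=k$ in \eqref{eq:pot}. This is an outer flow, with $K$ independent of $\delta$ and $J^o=-\eta(y/\delta)\nabla k$. Since $\delta\ge M^{-1/2}$,
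\[
\cD(w)\le C(\delta^{-3}+M^2\delta+M/\delta)\le CM^2\delta .
\]
Choose $\delta^2=(1+2C_0\Rey)/M$, which is at most one if $1+\Rey\le cM$. Then $\lambda\le1/2$, and Lemma \ref{lem:in} gives the existence and the upper bound in Theorem \ref{thm:2}(ii).

\subsubsection{Limit profiles for the lower bound}
The limits of minimizers need not be smooth, so we enlarge the class of configurations. A \emph{profile} at the wall $y=i$ is a pair of measurable functions on $\Sigma$ for which
\begin{equation}\label{eq:norm}
N(\psi,\chi)^2=\int_\Sigma\big(\psi_{YY}^2+\psi_Y^2+\chi_{YY}^2+\chi_Y^2+\psi_z^2+\chi_z^2+k_x^2\,\bar\psi^2\big)\,dx\,dY dz
\end{equation}
is finite and \eqref{eq:prof} holds. The derivatives in $Y$ and $z$ are taken for almost every $x$. We expand $\psi=\sum_{n\ge0}\psi_n\cos n\pi z$ and $\chi=\sum_{n\ge1}\chi_n\sin n\pi z$, and read the last condition in \eqref{eq:prof} as
\begin{equation}\label{eq:modes}
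n\pi\chi_n(\cdot,0)=\partial_x\psi_n(\cdot,0),\qquad n\ge1,
\end{equation}
in the sense of distributions. The one dimensional inequality $|k_x|f(0)^2\le\int_0^\infty(f_Y^2+k_x^2f^2)\,dY$ gives
\begin{equation}\label{eq:trace}
\int_\T|k_x|\,\bar\psi(x,0)^2\,dx\le N(\psi,\chi)^2 .
\end{equation}

By Sard's theorem, almost every point $(x,i)$ with $k_x(x,i)\ne0$ is an end of an arc in $\cA$. For a function $\Psi$ on $\cA$, we denote by $\Psi(x,i)$ its value on that arc. A change of variables gives
\begin{equation}\label{eq:meas}
\sum_{i=0,1}\int_\T\Psi(x,i)^2\,|h_x(x,i)|\,dx=2\int_\cA\Psi^2\,dt .
\end{equation}
In particular $\cA$ has finite measure. A \emph{configuration} consists of two profiles and a function $\Psi\in L^2(\cA)$ such that
\begin{equation}\label{eq:gconf}
\int_\T\Psi(x,0)\,k_x(x,0)\,dx=0,\qquad \bar\psi^i(x,0)+\Psi(x,i)=i\quad\text{a.e. on }\{k_x(\cdot,i)\ne0\}.
\end{equation}

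\begin{lemma}\label{lem:dens}
For every profile, $z\mapsto\bu$ is continuous from $[0,1]$ to $L^2(\T\times(0,\infty))$, so $\cE_i$ is well defined. Every configuration satisfies $\cE_0+\cE_1\ge R_1$.
\end{lemma}

This density result is proved in appendix \ref{ap:dens}. The next lemma is the main step of the lower bound.

\begin{lemma}\label{lem:comp}
Suppose that $R(M)/M^{3/2}\to\ell<\infty$ along a sequence. Then there is a configuration with $\cE_0+\cE_1\le\ell$ and $N(\psi^i,\chi^i)^2\le C\ell$ for $i=0,1$.
\end{lemma}

\begin{proof}
Let $u$ be the minimizer in \eqref{eq:var}, with current $J$ and potential $\phi$. By \eqref{eq:coer},
\begin{equation}\label{eq:apr}
\ep^3\|\nabla u\|^2+\ep\|u\|^2+\ep^{-1}\|J\|^2\le C\ell+o(1).
\end{equation}

\emph{Step 1: compactness.} For the wall $y=i$ set
\[
\psi^\ep=i+\int_i^yv^x\,dy',\qquad\chi^\ep=-\int_i^yv^z\,dy',\qquad\theta^\ep=\phi+k\psi^\ep .
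\]
Since $v$ is divergence free and vanishes on the boundary, \eqref{eq:pot} and \eqref{eq:J} hold, and $\chi^\ep=0$ at $z=0,1$. We regard these as functions of $(x,Y,z)$, for $Y<1/(2\ep)$. By \eqref{eq:apr}, the squared $L^2$ norms of
\[
\psi^\ep_Y,\quad\psi^\ep_{YY},\quad\chi^\ep_Y,\quad\chi^\ep_{YY},\quad\ep u,\quad\ep^2\curl u,\quad J
\]
in these variables are at most $C\ell+o(1)$. At $Y=0$ we have $\psi^\ep=i$ and $\chi^\ep=\psi^\ep_Y=\chi^\ep_Y=0$. Along a subsequence, $\psi^\ep$, $\chi^\ep$ and all the listed quantities converge weakly in $L^2$ on bounded subsets of $\Sigma$. The limits $\psi^*,\chi^*$ satisfy the same conditions at $Y=0$.

Let $J^1,J^2,J^3$ be the scalar products of $J$ with $\partial_xX,\partial_yX,\partial_zX$. Expand $\psi^\ep,\theta^\ep,J^1,J^2$ in $\cos n\pi z$, and $\chi^\ep,J^3$ in $\sin n\pi z$. Equation \eqref{eq:J} becomes
\begin{equation}\label{eq:Jn}
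\begin{gathered}
J^1_n=k_x\psi^\ep_n+n\pi k\chi^\ep_n-\partial_x\theta^\ep_n,\qquad
J^2_n=k_y\psi^\ep_n-(-1)^i\ep^{-1}\partial_Y\theta^\ep_n,\\
J^3_n=n\pi(\theta^\ep_n-k\psi^\ep_n).
\end{gathered}
\end{equation}
On bounded sets, $\partial_x\theta^\ep_n$ is therefore bounded in $L^2$ and $\partial_Y\theta^\ep_n\to0$. For $n\ge1$, $\theta^\ep_n$ is bounded as well. Passing to a further subsequence, and subtracting a constant when $n=0$, each $\theta^\ep_n$ converges weakly in $H^1$ on bounded sets to a function $\theta_n(x)\in H^1(\T)$. The first and third equations in \eqref{eq:Jn} pass to the limit. We write $J^*$ for the limit of $J$.

\emph{Step 2: the profile.} Let $\Psi_i(x)=\theta_0'(x)/k_x$ where $k_x\ne0$, and $\Psi_i(x)=0$ elsewhere. Define
\[
\psi_0=\psi^*_0-\Psi_i,\qquad\psi_n=\psi^*_n-h\theta_n,\qquad\chi_n=\chi^*_n-\frac{(h\theta_n)'}{n\pi},\qquad n\ge1 .
\]
This does not change the derivatives in $Y$, and \eqref{eq:modes} holds. Since $J^{*1}_0=k_x\psi^*_0-\theta_0'$ is square integrable in $Y\in(0,\infty)$, we have $\theta_0'=0$ almost everywhere on $\{k_x=0\}$. Hence
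\begin{equation}\label{eq:th0}
\theta_0'=k_x\Psi_i\quad\text{a.e. on }\T .
\end{equation}
Using $k_xh\theta_n+k(h\theta_n)'=\theta_n'$, the limit of \eqref{eq:Jn} takes the form
\begin{equation}\label{eq:Jlim}
J^{*1}_n=k_x\psi_n+n\pi k\chi_n,\qquad J^{*3}_n=-n\pi k\psi_n .
\end{equation}
These identities bound the last three terms in \eqref{eq:norm} by $C\int_\Sigma|J^*|^2$. So $(\psi,\chi)$ is a profile with $N^2\le C\ell$. They also say that the tangential part of $J^*$ is the vector $\bj$ in \eqref{eq:uj}. Moreover $\bar\psi(x,0)+\Psi_i(x)=i$.

\emph{Step 3: the core.} By \eqref{eq:Psi}, the averages $\bar\psi^\ep$ defined from the two walls coincide on $\omega$, and so do the averages $\bar\theta^\ep$. By \eqref{eq:J} and \eqref{eq:apr},
\[
\nabla'\bar\theta^\ep-\bar\psi^\ep\,\nabla'k\to0\quad\text{in }L^2(\omega).
\]
Consider a band of regular arcs, with $t$ in a compact interval and ends $p_1(t)$, $p_2(t)$. The derivative of $\bar\theta^\ep$ along the arcs tends to zero in $L^2$. Hence $\bar\theta^\ep(p_1(t))-\bar\theta^\ep(p_2(t))\to0$ in $L^2(dt)$. Up to constants, the traces of $\bar\theta^\ep$ converge weakly to the functions $\theta_0$ of the two walls. So $\theta_0(p_1(t))-\theta_0(p_2(t))$ is constant.

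By \eqref{eq:th0}, at an end $p(t)$ on the wall $y=i$ we have $\frac{d}{dt}\theta_0(p(t))=-t^{-2}\Psi_i(p(t))$. It follows that the boundary function $(\Psi_0,\Psi_1)$ takes equal values at the two ends of almost every arc, and defines a function $\Psi$ on $\cA$. It belongs to $L^2(\cA)$ by \eqref{eq:trace} and \eqref{eq:meas}. Integrating \eqref{eq:th0} over $\T$ gives the first condition in \eqref{eq:gconf}. We have constructed a configuration.

\emph{Step 4: the energy.} The component $\ep v^y=\ep(\chi^\ep_z-\psi^\ep_x)$ tends to zero in distributions, so $\ep u\rightharpoonup(-1)^i\bu$. From
\[
\curl u=\nabla x\times\partial_xu+\nabla y\times\partial_yu+\nabla z\times\partial_zu
\]
we get $\ep^2\curl u\rightharpoonup\nabla y\times\bu_Y$. This vector has length $|\nabla y||\bu_Y|$, because $\bu$ is tangent to the wall. Also $|J^*|\ge|\bj|$. Multiply \eqref{eq:low}, with $\xi=1$ and $\tau$ small, by $\ep^3$. By weak lower semicontinuity, $\ell$ is at least the sum over the two walls of
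\[
\int_{\Sigma\cap\{\tau<z<1-\tau\}}\big(|\nabla y|^2|\bu_Y|^2+|\bj|^2\big)g+\frac{1-C\tau}\tau\int_{\Sigma\setminus\{\tau<z<1-\tau\}}kg\,|\bu|^2 .
\]
As $\tau\to0$ this sum tends to $\cE_0+\cE_1$, by the continuity in Lemma \ref{lem:dens}.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:2}}
Lemmas \ref{lem:dens} and \ref{lem:comp} give $\liminf R(M)/M^{3/2}\ge R_1$. With \eqref{eq:var} and the upper bounds above, this proves (ii) and (iii).

If $R_1=0$, then \eqref{eq:limsup} shows that Lemma \ref{lem:comp} applies with $\ell=0$. By \eqref{eq:trace} and \eqref{eq:gconf}, we then have $\Psi(x,i)=i$ almost everywhere on $\{k_x(\cdot,i)\ne0\}$. This rules out a band of arcs joining the two walls, so the duct is not blocked.

Conversely, suppose that the duct is not blocked. Let $\Psi=i$ on the arcs with both ends on $y=i$, and let both profiles be zero. This is a configuration, so $R_1=0$ by Lemma \ref{lem:dens}. Part (i) follows.

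\section{Summary}\label{sec:sum}
The pressure drop in an insulating duct at large Hartmann number is governed by the topology of the level sets of $h=\int dl/|B|$. If some regular contours run along the duct, the fluid follows them and the dissipation takes place in the Hartmann layers. The pressure drop is then asymptotic to $R_0M$, with $R_0$ given by \eqref{eq:R0}. If a regular contour joins two side walls, the flux has to pass through the side layers. The inertialess pressure drop is then asymptotic to $R_1M^{3/2}$, with $R_1>0$ given by \eqref{eq:R1}. One of the two cases occurs for every round duct and for every generic duct with side walls.

We have not determined the order of the resistance in the exceptional ducts that are neither open nor blocked. In blocked ducts we identify the constant only when $\Rey\to0$, and at fixed positive $\Rey$ we obtain the exponent alone. Conducting walls, and obstacles that split the field lines, are outside our assumptions.

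\appendix
\section{Proof of Lemma \ref{lem:up}}\label{ap:up}
We construct a corrector $(u^H,\phi^H)$ for the wall $z=0$, supported in $\{z\le1/2\}$. The corrector for $z=1$ is its mirror image, and $w$ is the sum of $u^o$ and the two correctors.

Let $q=(v^x,v^y)$, $U=u^o$ and $\alpha=|B\cdot n|/|\nabla z|$, all evaluated at $z=0$. Define
\[
G=\eta(z)\,\frac{1-e^{-M\alpha z}}{M\alpha},\qquad v^H=\big(-q\,G_z,\ \nabla'\cdot(qG)\big).
\]
This field is divergence free and has zero flux. At $z=0$ we have $G=0$ and $G_z=1$, so $v^H=-v$ there. It vanishes on the side walls, because $q$ and $\nabla'\cdot q=-\partial_zv^z|_{z=0}$ do. Hence $w\in\V$ and $Q(w)=1$.

Let $E=e^{-cMz}+1/M$, with $c$ small. The function $G$ and its derivatives in $(x,y)$ are $O(1/M)$, and
\[
G_z=e^{-M\alpha z}+O(1/M),\qquad\nabla'G_z=O(E),\qquad G_{zz}=-M\alpha e^{-M\alpha z}+O(1/M).
\]
By \eqref{eq:outer}, $q$ and $\nabla'\cdot q$ are $O(\rho)$, and their gradients are $O(\rho^2)$. The geometric coefficients differ by $O(z)$ from their values at $z=0$, where we evaluate them from now on. Therefore
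\begin{equation}\label{eq:uH}
u^H=-Ue^{-M\alpha z}+O(\rho/M),\qquad\nabla u^H=M\alpha e^{-M\alpha z}\,U\otimes\nabla z+O(\rho^2E).
\end{equation}
Write $U\times B=T+\beta\nabla z$, with $T$ tangent to $\Gamma$. Since $U$ is tangent to $\Gamma$, we have $|T|=|B\cdot n||U|$. With $\phi^H=\eta(z)\beta e^{-M\alpha z}/(M\alpha)$, the field $J^H=u^H\times B-\nabla\phi^H$ satisfies
\begin{equation}\label{eq:JH}
MJ^H=-MTe^{-M\alpha z}+O(\rho+\rho^2E).
\end{equation}

We now integrate, using $\int_\omega\rho^j\le C\delta^{1-j}$ for $j\ge1$, $\int_0^1(E+E^2)\,dz\le C/M$ and $\delta^{-2}\le M$. First, $\|u^H\|^2\le C/(M\delta)$. By \eqref{eq:dS}, the squared norms of the main terms of $\nabla u^H$ and $MJ^H$ add up to at most
\[
\int_\omega\frac{2M^2|B\cdot n|^2|U|^2}{2M\alpha}\,g\,dx\,dy=M\int_{z=0}|B\cdot n||U|^2\,dS=O(M/\delta).
\]
The remainders in $\nabla u^H$ and $MJ^H$ have squared norms $O(1/\delta)$, so they change this by $O(M^{1/2}/\delta)$. The cross terms with the outer flow are bounded by
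\[
\int_\Omega|\nabla u^o||\nabla u^H|\le C\delta^{-2}\le CM^{1/2}/\delta,\qquad M^2\int_\Omega|J^o||J^H|\le CM\|J^o\|_\infty .
\]
Since $\|J(w)\|\le\|w\times B-\nabla\phi\|$ for every $\phi$, we obtain \eqref{eq:up}.

By \eqref{eq:outer} and \eqref{eq:uH}, $|\nabla w|\le C(\delta^{-2}+M\delta^{-1}e^{-cMd})$, where $d=\min(z,1-z)$. For $u\in\V$ we have $|u|^2\le d\int_0^1|\partial_zu|^2dz$ on almost every field line. Thus
\[
\int_\Omega|\nabla w||u|^2\le C\delta^{-2}\|u\|^2+\frac C{M\delta}\|\nabla u\|^2 ,
\]
and \eqref{eq:tri} follows from \eqref{eq:coer}.

\section{Proof of Lemma \ref{lem:dens}}\label{ap:dens}
We first show that for every profile $(\psi,\chi)$ and every $q\in C^\infty(\T)$,
\begin{equation}\label{eq:approx}
\inf N(\psi-\tilde\psi,\chi-\tilde\chi)^2\le C\int_\T|k_x|\,|\bar\psi(x,0)-q(x)|^2\,dx ,
\end{equation}
where the infimum is over the smooth profiles with $\tilde\psi_0(\cdot,0)=q$. The form $N^2$ is a sum over the modes $n$. So we may discard the high modes and treat the others one at a time.

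For $n\ge1$, $N$ is equivalent to the norm of $(\psi_n,\chi_n)$ in $L^2(\T;H^2(0,\infty))$. Mollification in $x$ preserves the conditions at $Y=0$ and makes the traces there smooth. The product of these traces with $\eta(Y)$ gives a smooth profile. The difference belongs to $L^2(\T;H^2_0(0,\infty))$, in which $C_c^\infty(\T\times(0,\infty))$ is dense.

For $n=0$, put $a(x)=\psi_0(x,0)-q(x)$ and write
\[
\psi_0=q\,\eta(Y)+a\,\eta(|k_x|Y)+f .
\]
The first term is a smooth profile. The second has $N^2\le C\int|k_x|a^2dx$, by scaling in $Y$. The third has finite $N$, and $f=f_Y=0$ at $Y=0$. By Hardy's inequality $\int f^2/Y^2\le4\int f_Y^2$ and dominated convergence, $N(f-f\eta(Y/S),0)\to0$ as $S\to\infty$. The function $f\eta(Y/S)$ belongs to $L^2(\T;H^2_0(0,S))$, so it is a limit of functions in $C_c^\infty(\T\times(0,S))$. This proves \eqref{eq:approx}.

By \eqref{eq:trace}, the right side of \eqref{eq:approx} can be made arbitrarily small. So the smooth profiles are dense with respect to $N$. A smooth profile satisfies
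\begin{equation}\label{eq:dz}
\frac d{dz}\int_0^\infty\psi_Y^2\,dY=-2\int_0^\infty\psi_{YY}\psi_z\,dY ,
\end{equation}
and the same holds for $\chi$. Hence $\sup_z\iint|\bu|^2\,dx\,dY\le CN^2$. By density, $\bu$ is continuous in $z$ for every profile, and the quadratic forms $\cE_i$ are continuous with respect to $N$.

Now take a configuration. By \eqref{eq:meas}, the first condition in \eqref{eq:gconf} defines the kernel of a bounded linear functional on $L^2(\cA)$. A dense subspace meets such a kernel in a dense subset. So we can approximate $\Psi$ in $L^2(\cA)$ by functions $\tilde\Psi\in C_c^\infty(\cA)$ that satisfy the same condition.

Extended by zero, $\tilde\Psi$ is smooth on $\overline\omega$, and $\tilde\Psi\nabla'k$ is curl free with zero circulation along $y=0$. It is therefore the gradient of a smooth function $\tilde\theta$. Apply \eqref{eq:approx} at each wall with $q=i-\tilde\Psi(\cdot,i)$. By \eqref{eq:meas} and \eqref{eq:gconf}, the right side is at most $C\int_\cA|\Psi-\tilde\Psi|^2dt$. We obtain smooth configurations whose energies converge to $\cE_0+\cE_1$, so this sum is at least $R_1$.

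\section{Proof of Corollary \ref{cor:1}}\label{ap:cor}
The problem \eqref{eq:R1} is unchanged when $x$ and $y$ are multiplied by constants and $Y$ and $\chi$ are rescaled accordingly. So we may compute with $X=(x,y,(z-\frac12)h(x))$. Then $g=h$ and $|\nabla y|=1$. With $j_l=\bj\cdot e_l$, the definitions \eqref{eq:uj} give
\[
\bu\cdot e_1=\psi_Y/h,\qquad j_3=\psi_z/h^2,\qquad j_1+(z-\tfrac12)h'j_3=k'\psi+k\chi_z .
\]

For the lower bound we may assume that $\mu=m/2<1$. Take a smooth profile and fix $x$. Let $A$ be the density of $\cE_i$ with respect to $dx$, without the term $\iint hj_1^2\,dYdz$. Multiply \eqref{eq:dz} by $(2z-1)/h^2$ and integrate in $z$. This gives
\[
\frac2{h^2}\iint\psi_Y^2\le\sum_{z=0,1}\int\frac{\psi_Y^2}{h^2}\,dY+\iint\Big(\frac{\psi_{YY}^2}h+\frac{\psi_z^2}{h^3}\Big)\le A .
\]
We also have $A\ge\iint hj_3^2$, and $(k'\psi+k\chi_z)^2\le(1+\mu)(j_1^2+\mu j_3^2)$. Combine the two bounds on $A$ with weights $1-\mu$ and $\mu$, and apply Jensen's inequality in $z$. Since $\chi_z$ has zero average and $(1+\mu)^{-1}\ge1-\mu$,
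\[
A+\iint hj_1^2\ge(1-\mu)\int_0^\infty\Big(\frac{2\bar\psi_Y^2}{h^2}+\frac{h'^2\bar\psi^2}{h^3}\Big)dY\ge(1-\mu)\frac{\sqrt2\,|h'|}{h^{5/2}}\,\bar\psi(x,0)^2 .
\]
Where $h'\ne0$, \eqref{eq:conf} implies that $\Psi_y=0$. There, $\bar\psi^0(x,0)^2+\bar\psi^1(x,0)^2=\Psi^2+(1-\Psi)^2\ge1/2$. The lower bound follows, because $\cK=2^{-1/2}\int|h'|h^{-5/2}dx$.

For the upper bound we use profiles that do not depend on $z$, as in the depth averaged model of \cite{Al}. Let $f(x,\cdot)$ solve
\[
f_{YY}+\sqrt{\frac{2(1+|h'|)}h}\,f_Y+\frac{|h'|}h\,f=0,\qquad f(x,0)=1,\quad f_Y(x,0)=0 .
\]
It decays exponentially where $h'\ne0$, and equals one elsewhere. Squaring the equation and integrating by parts gives
\[
\int_0^\infty\Big(\frac{f_{YY}^2}h+\frac{2f_Y^2}{h^2}+\frac{h'^2f^2}{h^3}\Big)dY=\sqrt{2(1+|h'|)}\;\frac{|h'|}{h^{5/2}} .
\]
The choice $\Psi=1/2$, $\psi^i=(i-\frac12)f$, $\chi^i=0$ is a configuration. Since $|\partial_xX|^2\le1+m^2/4$, its energy is at most $(1+m^2/4)\sqrt{1+m}\,\cK$. Lemma \ref{lem:dens} completes the proof.

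\section{Proof of Proposition \ref{prop:gen}}\label{ap:gen}
For generic $h$ the space of contours is a finite graph, the Reeb graph. Each edge is a band of arcs or a band of closed curves. Each vertex is a contour that contains exactly one critical point of $h$ or of $h|_{\partial\omega}$.

Suppose first that no contour meets both sides of $\omega$. The images of the two sides are then disjoint subgraphs, which together contain all the bands of arcs. A path between them must traverse a whole band of closed curves. So if we choose one curve in each such band, these curves separate the two sides. Finitely many disjoint contractible curves cannot do this. Hence one of them winds, and the duct is open.

Suppose next that a contour $\gamma$ meets both sides. If it is regular, the duct is blocked. Otherwise its critical point $p$ is a point of tangency with a side, or a saddle. Each branch of $\gamma$ at $p$ either returns to $p$ or ends transversally on a side.

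At a tangency there are two branches, and one of them must end on the opposite side. A nearby regular contour starts on the side near $p$ and follows that branch, so the duct is blocked.

At a saddle there are four branches, alternately incoming and outgoing for the orientation $(h_y,-h_x)$. A loop uses one of each kind. Since both sides are reached, there are an incoming and an outgoing branch that end on different sides. They are adjacent at $p$, so a nearby regular contour follows both of them. Again the duct is blocked.

The last assertion of the proposition follows from Theorems \ref{thm:1} and \ref{thm:2}.

\end{document}
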